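\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\VK}{\mathfrak{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\region}{\mathcal{L}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\sh}{sh}

\title[A martingale proof of the RSK isomorphism theorem]
{A martingale proof of the RSK isomorphism theorem
for Vershik--Kerov measures}
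\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robinson--Schensted--Knuth algorithm, jeu de taquin,
infinite Young tableau, Vershik--Kerov measure, cotransition measure,
reverse martingale}
\subjclass[2020]{60C05 (Primary), 05E10, 37A05, 60G42 (Secondary)}

\begin{document}

\begin{abstract}
\'Sniady proved that the recording tableau of the Robinson--Schensted--Knuth
algorithm ($\RSK$) is an isomorphism between a Bernoulli shift and jeu de taquin
on infinite Young tableaux with any Vershik--Kerov measure, and that the inverse
is given by the asymptotes of jeu de taquin paths. We give a short proof of
these results, for all Thoma parameters at once. It follows a single reverse
martingale: the conditional probability that the word begins with a descent.
It uses no representation theory, no rates of convergence, and no part of the
Romik--\'Sniady theorem on the Plancherel case.
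\end{abstract}

\maketitle

\section{Introduction}

We first recall the results of \cite{Sni14} which are reproved here, and then
explain the new argument. Some definitions are completed in
Section~\ref{sec:prelim}.

\subsection{Infinite Young tableaux and Vershik--Kerov measures}
We draw Young diagrams in the French convention; $x(\Box)$ is the column and
$y(\Box)$ the row of a box, both counted from $1$. An \emph{infinite Young
tableau} is a chain of diagrams
$\emptyset=\lambda^0\nearrow\lambda^1\nearrow\cdots$, each having one box more
than the previous one. The box $\lambda^n\setminus\lambda^{n-1}$ carries the
entry $n$, and boxes which are never added stay empty. The set $\TT$ of such
tableaux is equipped with the $\sigma$-algebra generated by the entries.

Throughout the paper we fix a point $(\alpha,\beta,\gamma)$ of the \emph{Thoma
simplex}, that is, numbers $\alpha_1\geq\alpha_2\geq\dots\geq0$,
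$\beta_1\geq\beta_2\geq\dots\geq0$ and $\gamma\geq0$ with total sum $1$.
Such points label the indecomposable characters of the infinite symmetric group
\cite{Tho64} and the indecomposable central measures on $\TT$ \cite{VK81}.
The measure corresponding to our point is the \emph{Vershik--Kerov measure}
$\VK=\VK_{\alpha,\beta,\gamma}$. We write
\[ a_k=\alpha_1+\dots+\alpha_k,\quad b_k=\beta_1+\dots+\beta_k,\quad
   a=\lim_k a_k,\quad b=\lim_k b_k, \]
so that $a_0=b_0=0$ and $a+b+\gamma=1$.

\subsection{$\RSK$ and Vershik--Kerov measures}
Let $\JJ$ be the ordered alphabet
\[ \underbrace{1<2<3<\cdots}_{\text{row letters}}\ <
   \underbrace{(0,1)}_{\text{neutral letters}} <\
   \underbrace{\cdots<-3<-2<-1}_{\text{column letters}}, \]
with the usual order on the interval $(0,1)$. Let $\M$ be the probability
measure on $\JJ$ with mass $\alpha_k$ at $k$, mass $\beta_k$ at $-k$, and
constant density $\gamma$ on $(0,1)$. For an infinite word $w\in\JJ^\N$ we
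denote by $\RSK(w)\in\TT$ its recording tableau. Kerov and Vershik
\cite{KV86} showed that $\RSK$ carries $\M^\N$ to $\VK$. The question is
whether this map loses information.

\subsection{The dynamical system of jeu de taquin}
Erase the entry $1$ from a tableau $t\in\TT$. Slide into the hole the smaller of
the entries directly to its right and directly above it, and repeat for as long
as one of these two boxes is non-empty. The successive positions
$\p_1,\p_2,\dots$ of the hole form the \emph{jeu de taquin path} of $t$.
Lowering all entries by $1$ after the slides, we get a tableau $J(t)\in\TT$.
Let $S(w_1,w_2,\dots)=(w_2,w_3,\dots)$ be the shift. The main theorem of
\cite{Sni14} is the following.

\begin{theorem}[$\RSK$ is an isomorphism]\label{thm:iso}
For every point of the Thoma simplex, $\RSK$ is an isomorphism, modulo null
sets, between the probability spaces $(\JJ^\N,\M^\N)$ and $(\TT,\VK)$, and
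$J\circ\RSK=\RSK\circ S$. In particular, $J$ preserves $\VK$ and is ergodic.
\end{theorem}

\subsection{Asymptotes of jeu de taquin paths}
Let $\region$ be the Logan--Shepp--Vershik--Kerov limit shape, a region of
area $1$ in the quarter-plane (see Section~\ref{subsec:classical}).

\begin{theorem}[Asymptotes]\label{thm:paths}
Let $T$ be a random tableau with law $\VK$. Almost surely its jeu de taquin
path is infinite and exactly one of the following events occurs.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The path eventually stays in some row $k$. For a given $k$ this has
probability $\alpha_k$.
\item The path eventually stays in some column $k$. For a given $k$ this has
probability $\beta_k$.
\item $\p_i/\|\p_i\|\to(\cos\Theta,\sin\Theta)$ for some
$\Theta\in(0,\pi/2)$. This has probability $\gamma$.
\end{enumerate}
If $\gamma>0$, the distribution function $F_\Theta(\theta)$ of $\Theta$,
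conditioned on \textup{(C)}, equals the area of the part of $\region$ with
polar angle at most $\theta$.
\end{theorem}

\subsection{The inverse of $\RSK$}
Define $\Psi(T)\in\JJ$ to be $k$ in case (A), $-k$ in case (B), and
$F_\Theta(\Theta)$ in case (C).

\begin{theorem}[The inverse map]\label{thm:inverse}
Modulo null sets,
\[ \RSK^{-1}(t)=\big(\Psi(t),\ \Psi(J(t)),\ \Psi(J^2(t)),\ \dots\big). \]
\end{theorem}

\subsection{Special cases and earlier proofs}
The Plancherel case $\gamma=1$ is due to Romik and \'Sniady \cite{RS15}. The
hard step of their proof, the asymptotic determinism of Schensted insertion,
rests on computations with representations of the symmetric groups.
\'Sniady \cite{Sni14} deduced the general case from that step, together with its
rate of convergence, by estimating how much the row and column letters displace
the inserted box. We know of no other proof of the general case.

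For finite alphabets of row letters, the inverse of $\RSK$ was found by
O'Connell \cite{OC03}; another proof of invertibility in that case is due to
Vershik and Tsilevich \cite{VT21}. For tableaux without repeated entries,
Marciniak and \'Sniady \cite{MS24,MS26} generalized and refined the determinism
of insertion, using explicit formulas for cumulants in terms of Kerov's
transition measure. The recent paper \cite{RS26} builds on the isomorphism to
obtain another description of its inverse in the Plancherel case.

\subsection{The idea of the proof}
Take $\gamma=1$, so that the letters $W_1,W_2,\dots$ are uniform on $(0,1)$.
Suppose we are told $W_1$ and the insertion tableau of $(W_2,\dots,W_n)$, and let
$D_n$ be the conditional probability that $W_2<W_1$. Then $(D_n)$ is a reverse
martingale, and its limit $D$ satisfies $\E[D\mid W_1]=W_1$. The row bumping
lemma shows that $D_n$ can be computed \emph{from the recording tableau alone}.
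The limit shape theorem then shows that $D$ is uniform on $(0,1)$. Therefore
\[ \E\big[(D-W_1)^2\big]=\E[D^2]-\E[W_1^2]=0, \]
and the first letter has been recovered. This comparison of two second moments
replaces the variance estimates of the earlier proofs. It works equally well
when the letters have atoms.

Several ingredients come from earlier work. The filtration $(\GG_n)$ below was
studied for finite alphabets in \cite{VT21}. The comparison of the jeu de taquin
path with the most recently added box appears in \cite{RS15}. In
\cite[Section~6]{Sni14} the monotonicity of the path is combined with averaging
over time to treat the row and column letters; Lemma~\ref{lem:average} is a
conditional form of that argument, which we apply to the neutral letters too.
Lemma~\ref{lem:key} is a relative of the formula for the mean in \cite{MS24}.

We do not quote any result from these papers. The outside inputs are textbook
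properties of finite $\RSK$, Greene's formula for the generalized algorithm, and
the classical Facts~\ref{fact:KV}, \ref{fact:martingale}, \ref{fact:VK} and
\ref{fact:LSVK}. The auxiliary estimate of order $n^{-1/4}$ for Schensted
insertion in \cite{RS15,Sni14} is not needed, and we do not reprove it.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the standard material.
Section~\ref{sec:jdt} introduces the martingale.
Section~\ref{sec:growth} finds the asymptotics of the cotransition measure,
in terms of which the martingale is expressed.
The three theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries: words and tableaux}\label{sec:prelim}

\subsection{The Robinson--Schensted--Knuth algorithm}
For letters $u,v\in\JJ$ write $u\prec v$ if $u<v$, or if $u=v$ is not a column
letter. The \emph{standardization} of a word $w=(w_1,\dots,w_n)$ is the
permutation $\pi$ such that
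\[ \pi_i<\pi_l \iff w_i\prec w_l \qquad\text{for } i<l. \]
The recording tableau $Q(w)$ and the shape $\sh(w)$ are those which the
Robinson--Schensted algorithm assigns to $\pi$. We let $P(w)$ be the pair
consisting of the insertion tableau of $\pi$ and the multiset of letters of $w$.
For an infinite word, $\RSK(w)$ is the chain of the shapes of its prefixes.
This agrees with the generalized algorithm of Kerov and Vershik, whose shapes
are also given by the formula in Lemma~\ref{lem:rsk}\ref{it:greene} below
\cite[Proposition~1]{KV86}.

\begin{fact}[{Kerov and Vershik \cite[Theorem~2]{KV86}}]\label{fact:KV}
If $W=(W_1,W_2,\dots)$ has law $\M^\N$, then $\RSK(W)$ has law $\VK$.
\end{fact}

We write $r_k(\lambda)=\lambda_1+\dots+\lambda_k$, and denote by $j$ the
analogue of $J$ for finite standard tableaux.

\begin{lemma}[Standard properties of $\RSK$]\label{lem:rsk}
Let $w=(w_1,\dots,w_n)$ be a word of shape $\lambda$.
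\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:bij} $Q$ maps the set of words $w'$ with $P(w')=P(w)$
bijectively onto the set of standard tableaux of shape $\lambda$.
\item\label{it:knuth} For a letter $v$, both $P(vw)$ and $P(wv)$ are determined
by $v$ and $P(w)$.
\item\label{it:greene} $r_k(\lambda)$ is the largest total length of $k$
disjoint, possibly empty, $\prec$-increasing subsequences of $w$.
\item\label{it:shift} $Q(w_2,\dots,w_n)=j(Q(w))$.
\item\label{it:bump} For $n\geq2$, let $q=\lambda\setminus\sh(w_2,\dots,w_n)$
and $\tilde q=\sh(w_2,\dots,w_n)\setminus\sh(w_3,\dots,w_n)$. Then
\[ w_1\not\prec w_2 \iff y(\tilde q)<y(q) \iff x(\tilde q)\geq x(q). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For words with distinct letters, \ref{it:bij}--\ref{it:shift} are the theorems of
Robinson--Schensted, Knuth, Greene and Sch\"utzenberger; see
\cite[Chapter~3]{Sag01}, where the last one is Proposition~3.9.3.
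Standardization is compatible with taking subwords, which gives
\ref{it:greene} and \ref{it:shift} in general. It also gives \ref{it:knuth},
because the rank assigned to $v$ depends only on $v$ and the multiset of
letters of $w$.

For \ref{it:bij}, note that standardization identifies the rearrangements of $w$
with the permutations in which certain pairs of values $i,i+1$ (those standing
for equal letters) occur in a prescribed order. A Knuth move never exchanges $i$
and $i+1$, so these permutations form a union of Knuth classes.

For \ref{it:bump}, insert the numbers $-\pi_n,\dots,-\pi_2,-\pi_1$ in this order.
By Greene's theorem, $(-\pi_n,\dots,-\pi_i)$ and $(\pi_i,\dots,\pi_n)$ have the
same shape, so the last two boxes created are $\tilde q$ and then $q$. The row
bumping lemma \cite[Section~1.1]{Ful97} says that, of two successive insertions,
the second creates its box strictly to the right and weakly lower if it inserts
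the larger number, and weakly to the left and strictly higher otherwise.
\end{proof}

\subsection{Symmetry between rows and columns}\label{subsec:symmetry}
Consider the involution of $\JJ$ which exchanges $k$ with $-k$ and sends
$z\in(0,1)$ to $1-z$. It reverses the order and exchanges the roles of $\alpha$
and $\beta$. If no neutral letter is repeated, as is almost surely the case, it
replaces each $\pi_i$ by $n+1-\pi_i$, and hence transposes the recording
tableau. Every statement below about rows therefore has a counterpart for
columns, with $y,a_k,a$ replaced by $x,b_k,b$.

\subsection{Reverse martingales}

\begin{fact}[{\cite[Section~4.7]{Dur19}}]\label{fact:martingale}
Let $(\mathcal F_n)$ be a decreasing sequence of $\sigma$-algebras with
intersection $\mathcal F_\infty$. If the random variables $Y_n$ are uniformly
bounded and $Y_n\to Y$ almost surely, then
$\E[Y_n\mid\mathcal F_n]\to\E[Y\mid\mathcal F_\infty]$ almost surely.
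\end{fact}

For $Y_n=Y$ this is the reverse martingale theorem. The general case follows by
applying that theorem also to $\sup_{n\geq N}|Y_n-Y|$ and letting $N\to\infty$.

\section{Jeu de taquin and the cotransition measure}\label{sec:jdt}

From now on $W=(W_1,W_2,\dots)$ has law $\M^\N$ and $T=\RSK(W)$. We put
$\Lambda^n=\sh(W_1,\dots,W_n)$ and $\Box_n=\Lambda^n\setminus\Lambda^{n-1}$.
Let $\q_n$ be the last box of the jeu de taquin path of $T$ whose entry is at
most $n$. This is the end of the jeu de taquin path of $Q(W_1,\dots,W_n)$, so
it is a corner of $\Lambda^n$. Both coordinates of $\q_n$ are weakly increasing
in $n$.

\subsection{The cotransition measure}
Let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$. The
\emph{cotransition measure} of $\lambda\neq\emptyset$ is the probability measure
on its corners given by
\[ \nu_\lambda(\Box)=\frac{\dim(\lambda\setminus\Box)}{\dim\lambda}. \]
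We write $\nu_\lambda(y\leq k)$ for the mass of the corners in the first $k$
rows, and use similar notation for other sets of corners.

In a uniformly random standard tableau of shape $\lambda$, the box with the
largest entry has law $\nu_\lambda$. So does the end of the jeu de taquin path:
slides can be undone, so $j$ is a bijection from the standard tableaux of shape
$\lambda$ onto those of all the shapes $\lambda\setminus\Box$.

By Lemma~\ref{lem:rsk}\ref{it:knuth}, the $\sigma$-algebras
\[ \GG_n=\sigma\big(P(W_1,\dots,W_n),\,W_{n+1},W_{n+2},\dots\big) \]
are decreasing. Given the multiset of the first $n$ letters and all the later
letters, all arrangements of the first $n$ letters are equally likely. By
Lemma~\ref{lem:rsk}\ref{it:bij}, the tableau $Q(W_1,\dots,W_n)$ is therefore
uniform of shape $\Lambda^n$ given $\GG_n$. Hence
\begin{equation}\label{eq:law}
\text{given $\GG_n$, each of the boxes $\q_n$ and $\Box_n$ has law
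$\nu_{\Lambda^n}$.}
\end{equation}

\begin{lemma}[Averaging over time]\label{lem:average}
For $0\leq m<n$ and $k\geq0$, almost surely
\[ \nu_{\Lambda^n}(y\leq k)\leq
   \E\left[\frac{r_k(\Lambda^n)-r_k(\Lambda^m)}{n-m}\ \middle|\ \GG_n\right]. \]
\end{lemma}

\begin{proof}
For $i\leq n$ we have $y(\q_i)\leq y(\q_n)$ and $\GG_n\subseteq\GG_i$. Using
\eqref{eq:law} at the times $n$ and $i$, we get
\[ \nu_{\Lambda^n}(y\leq k)
   \leq\Prob\big(y(\q_i)\leq k\mid\GG_n\big)
   =\Prob\big(y(\Box_i)\leq k\mid\GG_n\big). \]
Now average over $m<i\leq n$.
\end{proof}

\subsection{The martingale}
For $n\geq2$ let $\tL^n=\sh(W_2,\dots,W_n)$. By
Lemma~\ref{lem:rsk}\ref{it:shift}, $\tL^n=\Lambda^n\setminus\q_n$. Define
\[ D_n=\nu_{\tL^n}\big(y<y(\q_n)\big). \]
This quantity depends only on the tableau $T$. For $w\in\JJ$ let
$\psi(w)=\M\{v: w\not\prec v\}$. Explicitly,
\begin{equation}\label{eq:psi}
\psi(k)=a_{k-1},\qquad \psi(z)=a+\gamma z,\qquad \psi(-k)=1-b_{k-1}
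\end{equation}
for $k\in\N$ and $z\in(0,1)$.

\begin{lemma}[The key identity]\label{lem:key}
We have $D_n=1-\nu_{\tL^n}\big(x<x(\q_n)\big)$. The limit $D=\lim_n D_n$ exists
almost surely, and
\[ \E[D\mid W_1]=\psi(W_1). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rsk}\ref{it:knuth}, the $\sigma$-algebras
\[ \HH_n=\sigma\big(W_1,\,P(W_2,\dots,W_n),\,W_{n+1},W_{n+2},\dots\big) \]
are decreasing, and $\tL^n$ and $\q_n=\Lambda^n\setminus\tL^n$ are
$\HH_n$-measurable. Apply \eqref{eq:law} to the word $(W_2,W_3,\dots)$, which
is independent of $W_1$. It shows that, given $\HH_n$, the box
$\tL^n\setminus\sh(W_3,\dots,W_n)$ has law $\nu_{\tL^n}$. By
Lemma~\ref{lem:rsk}\ref{it:bump},
\[ \Prob(W_1\not\prec W_2\mid\HH_n)
   =\nu_{\tL^n}\big(y<y(\q_n)\big)
   =\nu_{\tL^n}\big(x\geq x(\q_n)\big). \]
Thus $D_n$ converges almost surely to
$D=\Prob(W_1\not\prec W_2\mid\bigcap_n\HH_n)$. Since $W_1$ is measurable with
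respect to every $\HH_n$, we get
$\E[D\mid W_1]=\Prob(W_1\not\prec W_2\mid W_1)=\psi(W_1)$.
\end{proof}

\section{Growth of random Young diagrams}\label{sec:growth}

\subsection{Two classical laws of large numbers}\label{subsec:classical}

\begin{fact}[Vershik and Kerov \cite{VK81}]\label{fact:VK}
For each fixed $k$, almost surely $r_k(\Lambda^n)/n\to a_k$.
\end{fact}

The limit shape $\region$ is the set of points $(x,y)$ with $x,y\geq0$,
$|x-y|\leq2$ and $x+y\leq\Omega(x-y)$, where
\[ \Omega(u)=\frac2\pi\Big(u\arcsin\frac u2+\sqrt{4-u^2}\Big). \]

\begin{fact}[Logan and Shepp \cite{LS77}, Vershik and Kerov \cite{VK77,VK85}]
\label{fact:LSVK}
Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Almost surely, the
area of the symmetric difference between $\region$ and the rescaled diagram
$n^{-1/2}\sh(U_1,\dots,U_n)$ tends to zero.
\end{fact}

See also \cite[Chapter~1]{Rom15}. The almost sure form follows by the
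Borel--Cantelli lemma from the usual stretched exponential bounds.

We need only the following features of $\region$. It has area $1$ and is
symmetric in the diagonal. It is bounded by the axes and a curve $x=f(y)$, where
$f$ is continuous and strictly decreasing on $[0,2]$, with $f(0)=2$ and $f(2)=0$.
Put $f(y)=0$ for $y>2$, and
\[ R(s)=\int_0^s f(y)\,dy,\qquad G(s)=R(s)-\tfrac12\,s f(s). \]
For $s\in[0,2]$, $G(s)$ is the area of the sector of $\region$ between the
$x$-axis and the ray through $(f(s),s)$. Hence $G\colon[0,2]\to[0,1]$ is an
increasing homeomorphism, and by symmetry
\begin{equation}\label{eq:Gsym}
G(f(s))=1-G(s).
\end{equation}

\subsection{Rows at height of order $\sqrt n$}

\begin{lemma}\label{lem:shape}
Let $\gamma>0$. Almost surely, for every $s>0$,
\[ \frac{r_k(\Lambda^n)}{n}\to a+\gamma R(s)
   \quad\text{and}\quad
   \frac{\Lambda^n_k}{\sqrt{\gamma n}}\to f(s)
   \qquad\text{as } n\to\infty,\ \frac{k}{\sqrt{\gamma n}}\to s. \]
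\end{lemma}

\begin{proof}
Let $\Pi^n$ be the shape of the subword formed by the neutral letters among
$W_1,\dots,W_n$. The successive neutral letters are independent and uniform, and
there are $(\gamma+o(1))n$ of them in this subword. So Fact~\ref{fact:LSVK}
gives $r_k(\Pi^n)/n\to\gamma R(s)$.

Fix $K$. All copies of a given row letter form a $\prec$-increasing subsequence,
while such a subsequence contains a given column letter at most once. By
Lemma~\ref{lem:rsk}\ref{it:greene}, for $k\geq K$,
\begin{align*}
r_k(\Lambda^n)&\geq r_{k-K}(\Pi^n)+\#\big\{i\leq n: W_i\in\{1,\dots,K\}\big\},\\
r_k(\Lambda^n)&\leq r_k(\Pi^n)+kK
  +\#\big\{i\leq n: W_i\notin(0,1)\cup\{-1,\dots,-K\}\big\}.
\end{align*}
Divided by $n$, the right-hand sides tend to $\gamma R(s)+a_K$ and
$\gamma R(s)+a+b-b_K$. Letting $K\to\infty$ proves the first claim.

Row lengths are decreasing, so
\[ r_{k+l}(\Lambda^n)-r_k(\Lambda^n)\leq l\,\Lambda^n_k
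   \leq r_k(\Lambda^n)-r_{k-l}(\Lambda^n). \]
Take $l=\lfloor h\sqrt{\gamma n}\rfloor$ with $0<h<s$. By the first claim, all
limit points of $\Lambda^n_k/\sqrt{\gamma n}$ lie between
$(R(s+h)-R(s))/h$ and $(R(s)-R(s-h))/h$. Both tend to $f(s)$ as $h\to0$.
\end{proof}

\subsection{Asymptotics of the cotransition measure}
For $\gamma=1$, part~\ref{it:bulk} below is a form of Kerov's semicircle law
\cite{Ker93}. We derive it directly from Lemma~\ref{lem:average}.

\begin{proposition}\label{prop:cotransition}
\
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:edge} For each $k\geq0$, the event
$H_k=\{y(\q_n)\leq k\text{ for all }n\}$ has probability $a_k$, and
$\nu_{\Lambda^n}(y\leq k)\to a_k$ almost surely.
\item\label{it:bulk} Let $\gamma>0$. Almost surely, for every $s\in(0,2)$,
\[ \nu_{\Lambda^n}(y\leq k)\to a+\gamma G(s)
   \qquad\text{as } n\to\infty,\ \frac{k}{\sqrt{\gamma n}}\to s. \]
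\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:edge} The probabilities $\Prob(y(\q_n)\leq k)$ decrease to
$\Prob(H_k)$. By \eqref{eq:law} they are equal to $\Prob(y(\Box_n)\leq k)$, so
the average of the first $n$ of them is $\E[r_k(\Lambda^n)]/n$. This tends to
$a_k$ by Fact~\ref{fact:VK}; thus $\Prob(H_k)=a_k$. Next, \eqref{eq:law} and
Lemma~\ref{lem:average} with $m=0$ give
\[ \Prob(H_k\mid\GG_n)\leq\nu_{\Lambda^n}(y\leq k)\leq\frac{r_k(\Lambda^n)}{n}. \]
Almost surely, the right-hand side tends to $a_k$ and the left-hand side tends
to a random variable with mean $a_k$. That variable is at most $a_k$, so it
equals $a_k$ almost surely.

\ref{it:bulk} The left-hand side is monotone in $k$ and $G$ is continuous. It
is therefore enough to prove almost sure convergence for each fixed $s$, with
$k=\lfloor s\sqrt{\gamma n}\rfloor$.

\emph{Upper bound.} Fix $\tau\in(0,1)$ and let $m=\lfloor\tau n\rfloor$. By
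Lemma~\ref{lem:shape}, almost surely
\[ \frac{r_k(\Lambda^n)-r_k(\Lambda^m)}{n-m}\to\frac{g(1)-g(\tau)}{1-\tau},
   \qquad\text{where } g(\tau)=\tau\big(a+\gamma R(s/\sqrt\tau)\big). \]
These ratios lie in $[0,1]$. By Fact~\ref{fact:martingale}, their conditional
expectations given $\GG_n$ tend almost surely to the same constant. Apply
Lemma~\ref{lem:average} and let $\tau\uparrow1$ along a sequence:
\begin{equation}\label{eq:upper}
\limsup_n\nu_{\Lambda^n}\big(y\leq s\sqrt{\gamma n}\big)\leq g'(1)=a+\gamma G(s).
\end{equation}

\emph{Lower bound.} Fix $s'\in(f(s),2)$. By Lemma~\ref{lem:shape}, for large $n$
we have $\Lambda^n_k\leq s'\sqrt{\gamma n}$, so every corner of $\Lambda^n$
above row $k$ satisfies $x\leq s'\sqrt{\gamma n}$. The column version of
\eqref{eq:upper} (Section~\ref{subsec:symmetry}) then gives
\[ \liminf_n\nu_{\Lambda^n}(y\leq k)\geq 1-b-\gamma G(s'). \]
As $s'\downarrow f(s)$ along a sequence, the right-hand side tends to
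$a+\gamma G(s)$, by \eqref{eq:Gsym} and $a+b+\gamma=1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The asymptote and the limit of the martingale}
By Fact~\ref{fact:KV} we may take $T=\RSK(W)$ in Theorem~\ref{thm:paths}. Along
with that theorem we prove that
\begin{equation}\label{eq:D}
\Psi(T)\text{ has law }\M,\qquad\text{and}\qquad D=\psi(\Psi(T))
\text{ almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:paths} and of \eqref{eq:D}]
The limits in Proposition~\ref{prop:cotransition}, and their column versions,
also hold for $\tL^n$ in place of $\Lambda^n$, because the shifted word has the
same law as $W$. We ignore null sets.

\emph{Cases \textup{(A)} and \textup{(B)}.} Let $A_k$ be the event that
$y(\q_n)=k$ for all large $n$, and $B_k$ the event that $x(\q_n)=k$ for all large
$n$. Since $A_k=H_k\setminus H_{k-1}$, we have $\Prob(A_k)=\alpha_k$, and by
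symmetry $\Prob(B_k)=\beta_k$. The two formulas for $D_n$ and
Proposition~\ref{prop:cotransition}\ref{it:edge} give
\[ D=a_{k-1}=\psi(k)\ \text{ on }A_k,\qquad
   D=1-b_{k-1}=\psi(-k)\ \text{ on }B_k. \]
Note that $\psi(k)<a$ if $\alpha_k>0$, and $\psi(-k)>a+\gamma$ if $\beta_k>0$.

\emph{Case \textup{(C)}.} Let $C=\{a<D<a+\gamma\}$. This event is empty if
$\gamma=0$, so suppose that $\gamma>0$. For $s\in(0,2)$ write $c=a+\gamma G(s)$.
If $y(\q_n)>s\sqrt{\gamma n}$, then $D_n\geq\nu_{\tL^n}(y\leq s\sqrt{\gamma n})$;
otherwise the opposite weak inequality holds. The right-hand side tends to $c$
by Proposition~\ref{prop:cotransition}\ref{it:bulk}. Hence, for all $s$,
\begin{equation}\label{eq:dichotomy}
\begin{aligned}
D<c &\implies y(\q_n)\leq s\sqrt{\gamma n}\ \text{ for all large }n,\\
D>c &\implies y(\q_n)> s\sqrt{\gamma n}\ \text{ for all large }n.
\end{aligned}
\end{equation}
On the other hand, \eqref{eq:law} and bounded convergence give
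$\Prob(y(\q_n)\leq s\sqrt{\gamma n})\to c$. By Fatou's lemma,
\[ \Prob(D<c)\leq c\leq\Prob(D\leq c). \]
This holds for all $c\in(a,a+\gamma)$, so $\Prob(D\leq c)=c$ on that interval.
Thus $\Prob(C)=\gamma$, and conditionally on $C$ the variable $Z=(D-a)/\gamma$
is uniform on $(0,1)$.

On $C$, put $s_0=G^{-1}(Z)\in(0,2)$. By \eqref{eq:dichotomy},
$y(\q_n)/\sqrt{\gamma n}\to s_0$. The box $\q_n$ is the last one in its row of
$\Lambda^n$, so Lemma~\ref{lem:shape} gives
\[ \frac{\q_n}{\sqrt{\gamma n}}\to\big(f(s_0),s_0\big). \]
The path is thus infinite and has an asymptotic angle $\Theta\in(0,\pi/2)$, and
$Z=G(s_0)$ is the area of the sector of $\region$ with polar angle at most
$\Theta$. This area is a continuous and strictly increasing function of the
angle. Since $Z$ is uniform, that function is the distribution function of
$\Theta$ given $C$. So $Z=F_\Theta(\Theta)$ and $D=\psi(Z)$.

\emph{Conclusion.} The events $\bigcup_k A_k$, $C$ and $\bigcup_k B_k$ are
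disjoint, because on them $D<a$, $a<D<a+\gamma$ and $D>a+\gamma$, respectively.
Their probabilities add up to $a+\gamma+b=1$. On $A_k$ no $B_l$ occurs, so
$x(\q_n)\to\infty$; the path is infinite and its asymptotic angle is $0$.
Likewise, on $B_k$ it is infinite with angle $\pi/2$. Hence the three events
are exactly the cases (A), (C) and (B) of the theorem. The letter $\Psi(T)$
equals $k$ on $A_k$, $Z$ on $C$, and $-k$ on $B_k$, which proves \eqref{eq:D}.
\end{proof}

\begin{remark}
Parametrize the curved boundary of $\region$ by $u=x-y$. The area swept by the
ray from the origin is then
\[ \tfrac12\,|x\,dy-y\,dx|=\tfrac14\big(\Omega(u)-u\,\Omega'(u)\big)\,du
   =\tfrac1{2\pi}\sqrt{4-u^2}\,du. \]
So $\Theta$ is distributed as $\frac\pi4-\arctan\big(u/\Omega(u)\big)$, where $u$
has the semicircle law on $[-2,2]$. This is the explicit description given in
\cite{RS15,Sni14}.
\end{remark}

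\subsection{Proof of Theorems~\ref{thm:iso} and~\ref{thm:inverse}}

\begin{proof}
We check four claims in turn.
\begin{itemize}[leftmargin=*]
\item \emph{$\RSK$ is a homomorphism of dynamical systems.}
It carries $\M^\N$ to $\VK$ by Fact~\ref{fact:KV}. The entries of $J(t)$ smaller
than $n$ are obtained by applying $j$ to the first $n$ entries of $t$. So
Lemma~\ref{lem:rsk}\ref{it:shift} gives $J\circ\RSK=\RSK\circ S$. Since $S$
preserves $\M^\N$, it follows that $J$ preserves $\VK$.

\item \emph{$\Psi(\RSK(W))=W_1$ almost surely.}
By \eqref{eq:D}, the variables $D$ and $\psi(W_1)$ have the same law. By
Lemma~\ref{lem:key}, $\E[D\,\psi(W_1)]=\E[\psi(W_1)^2]$. Therefore
\[ \E\big[(D-\psi(W_1))^2\big]=\E[D^2]-\E[\psi(W_1)^2]=0, \]
that is, $\psi(\Psi(T))=\psi(W_1)$ almost surely. By \eqref{eq:psi}, $\psi$ is
injective on the set consisting of the atoms of $\M$ and, if $\gamma>0$, the
interval $(0,1)$. Both $\Psi(T)$ and $W_1$ lie in this set almost surely, so
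they are equal.

\item \emph{The map $\Phi=(\Psi,\Psi\circ J,\Psi\circ J^2,\dots)$ is inverse to
$\RSK$.}
It is measurable, and defined $\VK$-almost everywhere since $J$ preserves $\VK$.
By the first two claims, almost surely
$\Psi(J^{i-1}(T))=\Psi(\RSK(S^{i-1}W))=W_i$ for all $i$. So $\Phi(\RSK(W))=W$.
Applying $\RSK$ gives $\RSK(\Phi(T))=T$ almost surely. As $T$ has law $\VK$,
the map $\RSK\circ\Phi$ is the identity $\VK$-almost everywhere.

\item \emph{$J$ is ergodic.}
It is isomorphic to the Bernoulli shift $S$, which is ergodic. \qedhere
\end{itemize}
\end{proof}

\end{document}
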